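\documentclass[onecolumn,10pt]{IEEEtran}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\renewcommand\baselinestretch{1.2}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\DeclareMathOperator{\desc}{desc}

\title{Short Proofs of the Rate Bounds for\\ Secure Codes with List Decoding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gu, Vorobyev and Miao introduced secure codes with list decoding (SCLDs) for
multimedia fingerprinting. Their main theorem gives lower bounds on the rates of
binary separable codes, hypercodes with list decoding, and SCLDs with list size
$M^{\alpha}$, where $M$ is the code size. We give a short self-contained proof.
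Separability and the list size are both expressed by forbidden sets of
constant-weight words, and the theorem follows from one deletion inequality and
two counts. We also observe that the bound for hypercodes needs repeated
codewords when $\alpha$ is close to $1$, and we treat both conventions.
The same inequality gives the bounds for constant list size and for large
alphabets, whose original proofs rely on results of Shchukin and of Blackburn.
\end{abstract}

\begin{IEEEkeywords}
Secure code, separable code, list decoding, constant-weight code, deletion method, code rate
\end{IEEEkeywords}

\section{Introduction}
\label{sec:intro}

A distributor of multimedia content can discourage piracy by marking each legal
copy with its own codeword. Several users may then combine their copies in the
hope of hiding their identities. In the model of linear attacks~\cite{TWWL,CM},
the forged copy reveals which symbols the colluders hold in each coordinate.
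The aim is to design a large code in which this evidence quickly identifies
every coalition of at most $t$ users.

Two classical families serve this purpose. For a code with length $n$ and size
$M$, the frameproof property of Boneh and Shaw~\cite{BS} allows tracing in time
$O(nM)$. The separable codes of Cheng and Miao~\cite{CM} can be larger, but the
direct search for the coalition takes time $O(nM^t)$. Gu, Vorobyev and
Miao~\cite{GVM} defined SCLDs as separable codes in which at most $L$ codewords
are consistent with the evidence. It is then enough to search among these $L$
codewords, so the choice $L=M^{1/t}$ restores the time $O(nM)$. Their main
theorem \cite[Theorem~2]{GVM} gives lower bounds for such codes that are close
to their bounds for separable codes.

The proof in \cite{GVM} draws vectors with independent coordinates and discards
those of the wrong weight. It estimates the probability that a given coalition
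covers too many of the remaining vectors, balances three expectations, and trims
the code to a prescribed size. For constant list size, \cite[Theorem~4]{GVM}
also uses Markov's and Hoeffding's inequalities and the proof of a theorem of
Shchukin~\cite{Shchukin}. For large alphabets, \cite[Theorem~5]{GVM} builds on
Blackburn's random separable codes~\cite{Blackburn}.

In this paper we first prove the main theorem by selecting a subset of the words
of one weight. A list that is too long is simply one more forbidden set, and all
such sets together cost at most one codeword. No weights have to be filtered,
nothing is conditioned on a coalition, and the codewords are automatically
distinct. One part of the theorem needs a qualification, since its bound for
hypercodes exceeds $1$ when $\alpha$ is near $1$. We prove that part for all
$\alpha$ when codewords may repeat, and in a corrected form when they may not.
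The other two parts are proved exactly as stated. Next, by changing the forbidden
sets, we prove the other two rate theorems without using \cite{Shchukin} or
\cite{Blackburn}.

The individual tools are known. The deletion inequality is
classical~\cite{Spencer,AS}, and secure codes have been treated as independent
sets of hypergraphs in~\cite{YZG}. The closest earlier argument for the list size
is due to Vorobyev~\cite{Vorobyev}, who took a union bound over the possible
supports for random constant-weight union-free codes with two defectives. We use
that idea in Step~2 of the main proof. Counting constant-weight matrices by
comparison with matrices of independent entries is a standard device from the
method of types. Yang, Gu, Zhang, Hollmann and Kabatiansky
\cite[Lemma~V.1]{YGZHK} recently used it, with optimized parameters, to improve
the bounds of \cite{GVM} for separable codes with $3\le t\le 12$. Our
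contribution is the shorter route to the theorems of \cite{GVM}; we claim no new
numerical bounds.

Section~\ref{sec:prelim} contains the definitions and the deletion inequality.
Section~\ref{sec:binary} proves the main theorem. Sections~\ref{sec:constant}
and~\ref{sec:qary} deal with constant list size and large alphabets,
respectively, and Section~\ref{sec:conclusion} is a summary.

\section{Preliminaries}
\label{sec:prelim}

Let $Q=\{0,1,\ldots,q-1\}$ and let $t\ge2$ be an integer. A \emph{code} of length
$n$ is a subset of $Q^n$. For $\A\subseteq Q^n$, put
\[
\A(i)=\{\x(i):\x\in\A\},\qquad \desc(\A)=(\A(1),\ldots,\A(n)).
\]
We say that $\A$ \emph{covers} a word $\x$ if $\x(i)\in\A(i)$ for every $i$.
In particular, $\A$ covers its own members. A \emph{coalition} is a nonempty set
of at most $t$ words. The \emph{support} of a binary word is the set of
coordinates where it equals $1$. Logarithms are to base $2$ unless another base
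is shown, and $h(x)=-x\log x-(1-x)\log(1-x)$.

\subsection{Codes and their rates}

\begin{definition}[\cite{CM,Shchukin,GVM}]
A code $\C$ is
\begin{enumerate}
\item[1)] a \emph{$\bar t$-separable code} ($\bar t$-SC) if
$\desc(\A)\ne\desc(\B)$ for all distinct coalitions $\A,\B\subseteq\C$;
\item[2)] a \emph{$t$-hypercode with list decoding} ($t$-HLD) with list size $L$
if no coalition in $\C$ covers more than $L$ codewords;
\item[3)] a \emph{$\bar t$-SCLD} with list size $L$ if it has both properties.
\end{enumerate}
\end{definition}

For a class of binary codes with largest size $M(n)$ at length $n$, the
\emph{rate} is $\limsup_{n\to\infty}n^{-1}\log M(n)$. Following \cite{GVM}, we
write $R_{\rm SC}(\bar t)$ for the rate of $\bar t$-SCs and
$R_{\rm SCLD}(\bar t;L)$ for that of $\bar t$-SCLDs with fixed list size $L$.
We write $R^{(\alpha)}_{\rm HLD}(t)$ and $R^{(\alpha)}_{\rm SCLD}(\bar t)$ for the
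rates when a code of size $M$ must have list size $M^\alpha$. The symbol
$\widetilde R^{(\alpha)}_{\rm HLD}(t)$ denotes the rate of HLDs when codewords may
be repeated and are counted with multiplicity. Finally, if $M(q)$ is the largest
size of a $q$-ary $\bar t$-SCLD with length $n$ and list size $L$, then
$R_{\rm SCLD}(\bar t,n;L)=\limsup_{q\to\infty}n^{-1}\log_q M(q)$.

\subsection{The deletion inequality}

\begin{lemma}[cf.\ \cite{Spencer,AS}]\label{lem:deletion}
Let $\F$ be a family of nonempty subsets of a finite set $W$, and let
$0<\rho\le1$. Then some $\C\subseteq W$ contains no member of $\F$ and satisfies
\[
|\C|\ge\rho|W|-\sum_{F\in\F}\rho^{|F|}.
\]
\end{lemma}

\begin{IEEEproof}
Select each element of $W$ independently with probability $\rho$. Then delete one
element from each member of $\F$ that was selected entirely. The expected number
of remaining elements is at least the right-hand side.
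\end{IEEEproof}

We call $\sum_{F\in\F}\rho^{|F|}$ the \emph{cost} of $\F$. The only other facts we
need are the usual estimates
\begin{equation}\label{eq:binom}
\frac{2^{mh(j/m)}}{m+1}\le\binom mj\le2^{mh(j/m)}\quad(0<j<m),
\qquad
\binom mj\le\Big(\frac{em}{j}\Big)^j\quad(m,j\ge1).
\end{equation}
The first is \cite[Theorem~11.1.3]{CT}, and the second follows from
$j!\ge(j/e)^j$.

\section{Bounds for binary $\bar t$-SCLDs}
\label{sec:binary}

In this section we prove \cite[Theorem~2]{GVM} and then discuss its statement
for hypercodes.

\subsection{The main theorem}

Fix $p\in(0,1)$. A \emph{type} is a triple $(t_1,t_2,m)$ with
$1\le t_1\le t_2\le t$, $0\le m\le t_1$ and $m\ne t_2$. Two distinct coalitions
have this type if their sizes are $t_1,t_2$ and they share $m$ words. Their union
then has size $k=t_1+t_2-m\ge2$.

Take $k$ independent bits, each equal to $1$ with probability $p$, and form two
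groups of $t_1$ and $t_2$ bits with $m$ bits in common. Let $P(t_1,t_2,m)$ be the
probability that the two groups take the same set of values. This happens exactly
when all $k$ bits are equal or neither group is constant. With
$\sigma_j=p^j+(1-p)^j$, we therefore have
\[
P(t_1,t_2,m)=\sigma_k+
\begin{cases}
1-\sigma_{t_1}-\sigma_{t_2}+\sigma_k&\text{if }m>0,\\
(1-\sigma_{t_1})(1-\sigma_{t_2})&\text{if }m=0,
\end{cases}
\]
which is the quantity $1-P_g(t_1,t_2,m)$ of \cite{GVM}. Define
\[
\underline R_{\rm SC}(t,p)=\min_{(t_1,t_2,m)}\frac{-\log P(t_1,t_2,m)}{t_1+t_2-m-1},
\qquad
r(t,p)=h(p)-tp\,h(1/t),
\]
where the minimum is over all types. The type $(1,1,0)$ and the concavity of the
logarithm give
\begin{equation}\label{eq:cap}
\underline R_{\rm SC}(t,p)\le-\log\big(p^2+(1-p)^2\big)\le h(p).
\end{equation}

\begin{theorem}\label{thm:main}
For all $t\ge2$ and $p,\alpha\in(0,1)$,
\begin{enumerate}
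\item[1)] $R_{\rm SC}(\bar t)\ge\underline R_{\rm SC}(t,p)$;
\item[2)] $\widetilde R^{(\alpha)}_{\rm HLD}(t)\ge\dfrac{r(t,p)}{1-\alpha}$
\ and \
$R^{(\alpha)}_{\rm HLD}(t)\ge\min\Big\{h(p),\dfrac{r(t,p)}{1-\alpha}\Big\}$;
\item[3)] $R^{(\alpha)}_{\rm SCLD}(\bar t)\ge
\min\Big\{\underline R_{\rm SC}(t,p),\dfrac{r(t,p)}{1-\alpha}\Big\}$.
\end{enumerate}
\end{theorem}

\begin{IEEEproof}
By continuity we may take $p$ rational, and we let $n\to\infty$ with $w=pn$ an
integer. Fix $R>0$ strictly below the bound to be proved; a nonpositive bound
needs no proof. Let $W$ be the set of binary words of length $n$ and weight $w$,
and put
\[
\rho=2^{n(R-h(p))},\qquad \ell=n+\big\lceil 6\cdot2^{n(R-r(t,p))}\big\rceil .
\]
By \eqref{eq:binom},
\begin{equation}\label{eq:sizes}
\rho|W|\ge\frac{2^{nR}}{n+1},\qquad
\rho\binom{tw}{w}\le2^{n(R-r(t,p))}\le\frac{\ell}{6}.
\end{equation}
Suppose first that $R<h(p)$, so that $\rho<1$. By \eqref{eq:cap}, this is
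automatic for every bound except the one with repeated codewords.

\textbf{Step 1 (separability).}
Let $\F_1$ consist of the unions $\A\cup\B$ of distinct coalitions in $W$ with
$\desc(\A)=\desc(\B)$. A subset of $W$ containing no member of $\F_1$ is a
$\bar t$-SC.

Fix a type, and write such a pair as a $k\times n$ matrix, listing the words of
$\A\cap\B$, $\A\setminus\B$ and $\B\setminus\A$ in this order. In every column the
two groups of rows take the same set of values. A random matrix whose entries are
independently $1$ with probability $p$ has this property with probability $P^n$,
where $P=P(t_1,t_2,m)$. It equals any given matrix with rows in $W$ with
probability $2^{-knh(p)}$. So there are at most $2^{knh(p)}P^n$ pairs of this
type, and their cost is at most
\[
\rho^k\,2^{knh(p)}P^n=2^{nR}\big(2^{(k-1)R}P\big)^n .
\]
If $R<\underline R_{\rm SC}(t,p)$, then $2^{(k-1)R}P<1$ for each of the finitely
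many types, and the cost of $\F_1$ is $o(2^{nR}/n)$.

\textbf{Step 2 (list size).}
Let $\F_2$ consist of the $\ell$-subsets of $W$ whose supports lie in a common
set of at most $tw$ coordinates. A word covered by a coalition in $W$ has its
support in the union of at most $t$ supports of size $w$. Hence a subset of $W$
containing no member of $\F_2$ is a $t$-HLD with list size $\ell$.

There are at most $2^n$ choices for the set of coordinates, and each contains the
supports of at most $b=\binom{tw}{w}$ words of $W$. By \eqref{eq:binom} and
\eqref{eq:sizes}, the cost of $\F_2$ is at most
\[
2^n\binom b\ell\rho^\ell\le2^n\Big(\frac{e\rho b}{\ell}\Big)^\ell\le2^{n-\ell}\le1 .
\]

\textbf{Step 3 (deletion).}
Apply Lemma~\ref{lem:deletion} to $\F_1$ for 1), to $\F_2$ for 2), and to
$\F_1\cup\F_2$ for 3). For large $n$ we obtain a code of size
$M\ge2^{nR}/(2n+2)$. In 2) and 3) we have $R-r(t,p)<\alpha R$, so that
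$\ell\le M^\alpha$ for large $n$, as required.

It remains to treat repeated codewords when $R\ge h(p)$, that is, $\rho\ge1$.
Take each word of $W$ exactly $\lceil\rho\rceil\le2\rho$ times. By
\eqref{eq:sizes}, the size is $M\ge2^{nR}/(n+1)$ and a coalition covers at most
$2\rho b\le\ell$ codewords. Again $\ell\le M^\alpha$ for large $n$.
\end{IEEEproof}

\subsection{Remarks}

Maximizing over $p$ in parts 1) and 3) gives the corresponding parts of
\cite[Theorem~2]{GVM}. Part 2) is stated there without the term $h(p)$. For
distinct codewords that statement is false in general: the choice $t=2$, $p=1/5$,
$\alpha=3/4$ would give a binary rate of $4\log(5/4)>1$. The argument for that
part in \cite{GVM} does not remove repeated vectors. It thus concerns
$\widetilde R^{(\alpha)}_{\rm HLD}(t)$, for which Theorem~\ref{thm:main} gives the
full bound.

Even for distinct codewords, nothing is lost when $\alpha\le1/2$. This range
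includes the linear-time choice $\alpha=1/t$ and all the values of $\alpha$ in
the tables of \cite{GVM}.

\begin{corollary}\label{cor:hld}
Let $r_t=\log\big(1+(t-1)^{t-1}/t^t\big)$. Then $r_t=\max_p r(t,p)$, and there are
numbers $\alpha_t>1/2$, with $\alpha_t\to1$ as $t\to\infty$, such that
\[
R^{(\alpha)}_{\rm HLD}(t)\ge\frac{r_t}{1-\alpha}\qquad(0<\alpha\le\alpha_t).
\]
In particular, $R^{(\alpha)}_{\rm HLD}(t)\ge(1+o(1))\frac{\log e}{et(1-\alpha)}$
for every fixed $\alpha\in(0,1)$ as $t\to\infty$.
\end{corollary}

\begin{IEEEproof}
Put $a=th(1/t)$. Then $2^a=t^t/(t-1)^{t-1}$, which is at least $4$ and is
asymptotic to $et$. The concave function $h(p)-ap$ is largest at
$p^*=1/(2^a+1)$, where it equals $\log(1+2^{-a})=r_t$. Let
$\alpha_t=ap^*/h(p^*)$. For $\alpha\le\alpha_t$ we have
$r_t/(1-\alpha)\le h(p^*)$, so Theorem~\ref{thm:main} gives the bound. Finally,
\[
\frac{1-\alpha_t}{\alpha_t}=\frac{r_t}{ap^*}\le\frac{(1+2^{-a})\log e}{a},
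\]
and the right-hand side is less than $1$ for $a\ge2$ and tends to $0$.
\end{IEEEproof}

This recovers the asymptotic bound of \cite[Theorem~3]{GVM} for distinct
codewords. The inequality $R^{(\alpha)}_{\rm HLD}(t)\ge r_t/(1-\alpha)$ fails for
$\alpha>1-r_t$, and we do not decide it for $\alpha_t<\alpha\le1-r_t$.

\section{Bounds for binary $\bar t$-SCLDs with constant list size}
\label{sec:constant}

In this section we prove \cite[Theorem~4]{GVM} by replacing Step~2 with a
weighted count. The formula is Shchukin's~\cite{Shchukin}, and we read the
weights off from it. Fix $L\ge t$ and let $s=L-t+1$. For $z\in(0,1)$, write
$\bar z=1-z$ and
\[
q_1(z)=z^t(z-z^t)^s,\qquad q_2(z)=(z-z^t)(1-z^t-\bar z^{\,t})^s .
\]

\begin{theorem}\label{thm:constant}
Suppose that $p,z\in(0,1)$ satisfy
\begin{equation}\label{eq:root}
p\big(q_1(z)+q_2(z)\big)=(1-p)\big(q_1(\bar z)+q_2(\bar z)\big),
\end{equation}
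and let
\[
B=p\log\frac{q_1(\bar z)}{q_1(\bar z)+q_2(\bar z)}
+(1-p)\log\frac{q_1(z)}{q_1(z)+q_2(z)}.
\]
Then $R_{\rm SCLD}(\bar t;L)\ge\min\{\underline R_{\rm SC}(t,p),\,h(p)+B/L\}$.
\end{theorem}

\begin{IEEEproof}
Put
\[
\Phi=q_1(z)+q_2(z)+q_1(\bar z)+q_2(\bar z),\qquad
G=\log\Phi-(1-p)\log q_1(z)-p\log q_1(\bar z).
\]
Under \eqref{eq:root} the two denominators in $B$ are $p\Phi$ and $(1-p)\Phi$, so
$B=h(p)-G$. We prove the bound with $h(p)-G$ in place of $B$ for all
$p,z\in(0,1)$. By continuity we may again take $p$ rational. Fix $R>0$ below the
bound, and keep $w$, $W$, $\rho$ and $\F_1$ from the proof of
Theorem~\ref{thm:main}. By \eqref{eq:cap}, $\rho<1$.

Let $\F_3$ consist of the $(L+1)$-subsets of $W$ in which some $t$ words cover the
other $s$. Write such a set as an $(L+1)\times n$ matrix with these $t$ words on
top. Every column is then \emph{admissible}: it is constant, or its top $t$
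entries are not all equal. Give the symbols $0,1$ the masses $z,\bar z$ in the
top $t$ rows, and the masses $u=z-z^t$, $v=\bar z-\bar z^{\,t}$ in the other rows.
The mass of a column or a matrix is the product of the masses of its entries.
Since $u+v=1-z^t-\bar z^{\,t}$, the admissible columns have total mass
\[
z^tu^s+\bar z^{\,t}v^s+(1-z^t-\bar z^{\,t})(u+v)^s=\Phi .
\]
So the matrices with admissible columns have total mass $\Phi^n$. Each matrix
with rows in $W$ has mass $q_1(z)^{n-w}q_1(\bar z)^w$. Hence $|\F_3|\le2^{nG}$,
and the cost of $\F_3$ is at most
\[
\rho^{L+1}2^{nG}=2^{nR}\,2^{n\left(L(R-h(p))+G-h(p)\right)}=o(2^{nR}/n)
\]
by the choice of $R$. Lemma~\ref{lem:deletion}, applied to $\F_1\cup\F_3$, gives a
$\bar t$-SC of size at least $2^{nR}/(2n+2)$ for large $n$. Any $t$ of its
codewords cover at most $L$ codewords, and hence so does any smaller coalition.
\end{IEEEproof}

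\section{Bounds for $q$-ary SCLDs}
\label{sec:qary}

In this section we prove \cite[Theorem~5]{GVM}. The corresponding bounds for
separable codes are due to Gao and Ge~\cite{GG} for $t=2$ and to
Blackburn~\cite{Blackburn} for $t\ge3$. Families (a) and (c) below are
Blackburn's (see also \cite{DPVS}), and (b) is the list condition of \cite{GVM}.
The simplification is that these three families already force separability, so
the other intersection patterns of two coalitions need not be counted.

\begin{theorem}\label{thm:qary}
Let $\gamma=2/3$ if $t=2$, and $\gamma=1/(t-1)$ if $t\ge3$. Then
$R_{\rm SCLD}(\bar t,n;L)\ge\gamma$ for all $n\ge1$ and $L\ge t+1$.
\end{theorem}

\begin{IEEEproof}
Note that $(t-1)\gamma\le1$ and $(t+1)\gamma\le2$. Let
\[
W=Q^n,\qquad \varepsilon=\frac1{6(2t^2)^n},\qquad
N=\varepsilon q^{\gamma n},\qquad \rho=Nq^{-n}.
\]
We forbid the following sets, in which $\x,\y$ are distinct words outside $\A$.
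\begin{enumerate}
\item[(a)] The pairs $\{\x,\y\}$ that agree in at least $\gamma n$ coordinates.
There are at most $2^nq^{2n-\gamma n}$ of them, so their cost is at most
$2^nN^2q^{-\gamma n}=2^n\varepsilon N$.

\item[(b)] The sets $\A\cup\{\x,\y\}$ where $|\A|=t$ and $\A$ covers both $\x$ and
$\y$. There are at most $q^{tn}t^{2n}$ of them, so their cost is at most
$t^{2n}N^{t+2}q^{-2n}\le t^{2n}\varepsilon N$.

\item[(c)] The sets $\A\cup\{\x,\y\}$ where $|\A|=t-1$, the words $\x,\y$ agree in
fewer than $\gamma n$ coordinates, and
$\desc(\A\cup\{\x\})=\desc(\A\cup\{\y\})$. Wherever $\x(i)\ne\y(i)$, both symbols
lie in $\A(i)$. Choose $\A$, the coordinates of agreement, the symbols there, and
the remaining symbols. This gives at most $q^{(t-1)n}2^nq^{\gamma n}t^{2n}$ sets,
so their cost is at most
$(2t^2)^nN^{t+1}q^{\gamma n-2n}\le(2t^2)^n\varepsilon N$.
\end{enumerate}
Each cost is at most $N/6$. By Lemma~\ref{lem:deletion}, some code $\C$ with
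$|\C|\ge\varepsilon q^{\gamma n}/2$ contains none of these sets.

A coalition of fewer than $t$ codewords covers no other codeword. Indeed, such a
codeword would agree with one of its members in at least $n/(t-1)\ge\gamma n$
coordinates, contrary to (a). Together with (b), this shows that $\C$ has list
size $t+1$.

Now suppose that $\A,\B\subseteq\C$ are distinct coalitions with $|\A|\le|\B|$
and $\desc(\A)=\desc(\B)$. Then $\A$ covers every word of the nonempty set
$\B\setminus\A$. The previous paragraph gives $|\A|=|\B|=t$ and
$|\B\setminus\A|=1$. So $\A\cup\B$ contains a set of kind (a) or is of kind (c),
a contradiction. Thus $\C$ is a $\bar t$-SCLD, and we let $q\to\infty$.
\end{IEEEproof}

\section{Conclusion}
\label{sec:conclusion}

We derived the lower bounds of Gu, Vorobyev and Miao for SCLDs from a single
deletion inequality. In the main theorem, separability takes one count of
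matrices, and the list condition costs at most one further codeword. A weighted
count handles constant list size, and three forbidden families handle large
alphabets. It remains to determine how large binary hypercodes with distinct
codewords can be when $\alpha>\alpha_t$.

\end{document}
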